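\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{A Short Solution of the Dirichlet Problem for Cohomogeneity One Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G/H$ be a compact homogeneous space of dimension at least two whose isotropy summands are pairwise inequivalent. Buttsworth proved that any two invariant metrics on $G/H$ are the boundary values of an invariant Einstein metric on $G/H\times[0,1]$. We give a short proof. In suitable variables, the limiting problem for a thin cylinder is $z''=0$, $u''=k^2u$, and the theorem follows from the finite-dimensional implicit function theorem. A separate argument then removes the assumption on the isotropy summands.
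\end{abstract}

\section{Introduction}

A Riemannian metric $g$ on a manifold $M$ is Einstein if
\begin{equation}\label{EE}
\Ric(g)=\lambda g
\end{equation}
for a constant $\lambda$; the standard reference is \cite{Besse}. When $M$ has a boundary, the Dirichlet problem asks for a solution of \eqref{EE} inducing a given metric on $\partial M$. This problem is not Fredholm, as Anderson showed in \cite{Anderson}.

Symmetry makes it more tractable. For metrics of cohomogeneity one, \eqref{EE} is a system of ordinary differential equations, whose initial value problem was treated by Eschenburg and Wang in \cite{EW}. Pulemotov considered Dirichlet conditions for the prescribed Ricci curvature equation in this setting in \cite{Pul}. In \cite{But}, Buttsworth solved the Dirichlet problem for \eqref{EE} on $G/H\times[0,1]$, for arbitrary invariant boundary metrics, under the ``monotypic'' assumption that the isotropy summands of $G/H$ are pairwise inequivalent. His proof begins with the torus. There he integrates the equations case by case, according to the sign of $\lambda$, shows that a transcendental equation for $\lambda$ has exactly one root, and derives a priori bounds. A four-stage homotopy and the Schauder degree then give the general case. He later used compactness and degree arguments for the quasi-Einstein analogue in \cite{But2}. We know of no other proof of the theorem of \cite{But}.

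This paper gives a proof that needs no equation for $\lambda$, no a priori bounds and no degree theory. We keep Buttsworth's idea that a thin cylinder over $G/H$ behaves like a cylinder over a flat torus, and we make three choices. First, we only ask that the Ricci eigenvalues agree at each point, so that $\lambda$ is no longer an unknown. Second, we use a harmonic coordinate on the interval instead of arc length. Third, we measure the size of an orbit by the reciprocal $u$ of its volume. The torus equations then become $z''=0$ and $u''=k^2u$, where $z$ describes the shape of the orbit and $k$ is a constant multiple of $|z'|$. The map from initial velocities to final values is visibly a diffeomorphism, and the implicit function theorem finishes the proof.

The variables are not new. The harmonic coordinate and the separation of volume from shape are standard in cosmology. In particular, for Ricci-flat factors and a fixed cosmological constant, the hyperbolic functions that describe the reciprocal volume appear in \cite[Section 3]{BIMZ}. Our observation is that, with $\lambda$ left free, these variables make the limiting boundary value problem triangular and explicitly invertible.

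The proof of Buttsworth's theorem consists of Lemma~\ref{RED}, Lemma~\ref{TOR} and one paragraph in Section~4. Section~5, which is not needed for that proof, shows that the theorem also holds without the monotypic assumption.

\section{Preliminaries and the Main Result}

Throughout, $H$ is a closed subgroup of a compact Lie group $G$, and $d=\dim G/H\ge2$. Fix an $\mathrm{Ad}(G)$-invariant inner product $Q$ on the Lie algebra of $G$. The orthogonal complement $\mathfrak m$ of the Lie algebra of $H$ is the tangent space of $G/H$ at the identity coset. Split it orthogonally into irreducible $\mathrm{Ad}(H)$-modules,
\[
\mathfrak m=\mathfrak m_1\oplus\cdots\oplus\mathfrak m_n,\qquad d_i=\dim\mathfrak m_i .
\]

\begin{hypothesis}\label{HYP}
No two of the modules $\mathfrak m_1,\dots,\mathfrak m_n$ are isomorphic.
\end{hypothesis}

The result to be proved is Theorem 2.2 of \cite{But}.

\begin{theorem}[Buttsworth]\label{MAIN}
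Assume Hypothesis~\ref{HYP}. For every pair $\hat g_0,\hat g_1$ of $G$-invariant Riemannian metrics on $G/H$, some $G$-invariant Einstein metric on $G/H\times[0,1]$ induces $\hat g_0$ on $G/H\times\{0\}$ and $\hat g_1$ on $G/H\times\{1\}$.
\end{theorem}

Under Hypothesis~\ref{HYP}, the invariant metrics on $G/H$ are exactly the metrics $\sum_i e^{2y_i}Q|_{\mathfrak m_i}$ with $y\in\mathbb R^n$. The Ricci endomorphism of such a metric acts on $\mathfrak m_i$ as a scalar $R_i(y)$. All we need to know about the functions $R_i$ is that they are smooth. On $G/H\times[0,1]$, consider the metric
\begin{equation}\label{MET}
g=h(r)^2\,dr^2+g_r,\qquad g_r=\sum_{i=1}^n e^{2y_i(r)}Q|_{\mathfrak m_i},
\end{equation}
and put $\sigma=\sum_i d_iy_i$. By the standard curvature formulas (\cite[Proposition 1.14]{GZ}, \cite[Lemma 3.1]{Pul}), the Ricci endomorphism of $g$ acts on $\partial_r$ and on $\mathfrak m_i$ as scalars $\rho_0$ and $\rho_i$, where
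\begin{equation}\label{RIC}
\begin{aligned}
h^2\rho_0&=-\sigma''-\sum_{i=1}^n d_i(y_i')^2+\frac{h'}{h}\sigma',\\
h^2\rho_i&=h^2R_i-y_i''-\Big(\sigma'-\frac{h'}{h}\Big)y_i',\qquad i=1,\dots,n.
\end{aligned}
\end{equation}

We now separate the volume of an orbit from its shape. Let
\[
V=\Big\{z\in\mathbb R^n:\sum_i d_iz_i=0\Big\},\qquad |z|^2=\sum_i d_iz_i^2,
\]
and set
\[
z_i=y_i-\frac{\sigma}{d},\qquad u=e^{-\sigma}.
\]
The map $y\mapsto(z,u)$ is a diffeomorphism from $\mathbb R^n$ onto $V\times(0,\infty)$. The scalar curvature $S=\sum_i d_iR_i$ and the trace-free Ricci curvature $R^\circ=(R_i-S/d)_{i=1}^n\in V$ of the orbit are therefore smooth functions of $(z,u)$.

\begin{lemma}\label{RED}
Let $c>0$ be a constant. The metric \eqref{MET} with $h=c/u$ is Einstein if and only if
\begin{equation}\label{SYS}
z''=\frac{c^2}{u^2}R^\circ,\qquad
u''=\frac{d}{d-1}|z'|^2u+\frac{c^2S}{(d-1)u}.
\end{equation}
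\end{lemma}

\begin{proof}
We have $h'/h=\sigma'$ and $\sum_i d_i(y_i')^2=|z'|^2+(\sigma')^2/d$, so \eqref{RIC} becomes
\begin{equation}\label{RIC2}
h^2\rho_0=-\sigma''-|z'|^2+\frac{d-1}{d}(\sigma')^2,\qquad
h^2\rho_i=(h^2R_i^\circ-z_i'')+\frac{h^2S-\sigma''}{d}.
\end{equation}
The vector $h^2R^\circ-z''$ lies in $V$, so its entries are equal only if they vanish. Thus $\rho_1=\dots=\rho_n$ is equivalent to the first equation of \eqref{SYS}. When this holds, the identity $u''/u=(\sigma')^2-\sigma''$ gives
\[
h^2(\rho_0-\rho_i)=\frac{d-1}{d}\,\frac{u''}{u}-|z'|^2-\frac{h^2S}{d},
\]
and the vanishing of this expression is the second equation. Hence \eqref{SYS} says that $\Ric(g)=\lambda(r)g$ for some function $\lambda$. The contracted Bianchi identity then gives $\lambda'=\frac{d+1}{2}\lambda'$. Since $d\ge2$, the function $\lambda$ is constant.
\end{proof}

\section{Torus}

The metric in Lemma~\ref{RED} degenerates at $c=0$, but the system \eqref{SYS} does not. It becomes
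\begin{equation}\label{FLAT}
z''=0,\qquad u''=\frac{d}{d-1}|z'|^2u.
\end{equation}
These are also the equations for a diagonal Einstein metric over a torus, where $R^\circ$ and $S$ vanish. They make sense for $u$ of either sign.

\begin{lemma}\label{TOR}
Fix $(z_0,u_0)\in V\times(0,\infty)$. For each $(p,q)\in V\times\mathbb R$, the solution of \eqref{FLAT} with
\begin{equation}\label{INIT}
(z,u)(0)=(z_0,u_0),\qquad (z',u')(0)=(p,q)
\end{equation}
exists on $[0,1]$, and the map $\Phi_0(p,q)=(z(1),u(1))$ is a diffeomorphism of $V\times\mathbb R$. If $u(1)>0$, then $u>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
We have $z=z_0+rp$, and so $u''=k^2u$ with the constant $k=\sqrt{d/(d-1)}\,|p|$. Therefore
\[
\Phi_0(p,q)=\Big(z_0+p,\ u_0\cosh k+q\,\frac{\sinh k}{k}\Big),
\]
where here and below quotients take their limiting values at $k=0$. Both $\cosh k$ and $(\sinh k)/k$ are positive, and they are smooth in $p$ because they are power series in $k^2$. Solving first for $p$ and then for $q$ gives a smooth inverse of $\Phi_0$. The last claim follows from
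\[
u(r)=u_0\,\frac{\sinh(k(1-r))}{\sinh k}+u(1)\,\frac{\sinh(kr)}{\sinh k}.\qedhere
\]
\end{proof}

\section{General Cohomogeneity One Manifolds}

It remains to move $c$ away from zero.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $(z_0,u_0)$ and $(z_1,u_1)$ be the points of $V\times(0,\infty)$ that represent $\hat g_0$ and $\hat g_1$, and put $(p_*,q_*)=\Phi_0^{-1}(z_1,u_1)$. By Lemma~\ref{TOR}, the solution of \eqref{SYS} and \eqref{INIT} with $(p,q,c)=(p_*,q_*,0)$ stays, for $r\in[0,1]$, in the region $u>0$. In that region the right-hand side of \eqref{SYS} is smooth in all its variables, including $c\in\mathbb R$. By smooth dependence on initial data and parameters, the solution for any $(p,q,c)$ near $(p_*,q_*,0)$ exists on $[0,1]$, has $u>0$, and has an endpoint
\[
\Phi(p,q,c)=(z(1),u(1))
\]
that is smooth in $(p,q,c)$. The derivative of $\Phi(\cdot,\cdot,0)=\Phi_0$ is invertible by Lemma~\ref{TOR}. The implicit function theorem therefore gives, for every sufficiently small $c>0$, a pair $(p,q)$ with $\Phi(p,q,c)=(z_1,u_1)$. The corresponding metric \eqref{MET}, with $h=c/u$, is smooth and $G$-invariant, and it induces $\hat g_0$ and $\hat g_1$ on the boundary. It is Einstein by Lemma~\ref{RED}.
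\end{proof}

\begin{remark}
The cylinder has length $c\int_0^1u^{-1}dr$, which is continuous in $c$ and tends to $0$ with $c$. Hence every sufficiently small length occurs. The example in \cite[Section 5]{But} shows that the length cannot be prescribed arbitrarily.
\end{remark}

\section{Removing the Monotypic Assumption}

This section proves the following extension.

\begin{theorem}\label{GEN}
Theorem~\ref{MAIN} remains true without Hypothesis~\ref{HYP}.
\end{theorem}

The new difficulty is that $\Ric(g)$ may have mixed components, that is, components with one normal and one tangential argument. We remove them by maximising an action over equivariant diffeomorphisms of one boundary component. The idea of solving this constraint by extremising over the identification of two slices comes from the sandwich problem of general relativity \cite{BSW}.

Use $Q$ to regard invariant metrics as positive symmetric $\mathrm{Ad}(H)$-equivariant endomorphisms of $\mathfrak m$. Let $\mathcal M$ be the manifold of those with determinant $1$. For $\gamma\in\mathcal M$, let $E_\gamma$ be the space of trace-free equivariant endomorphisms $A$ for which $\gamma A$ is symmetric. On $M=G/H\times[0,1]$, consider
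\begin{equation}\label{MET2}
g=h^2dr^2+g_r,\qquad h=c/u,\qquad g_r=u^{-2/d}\gamma,
\end{equation}
where $\gamma(r)\in\mathcal M$ and $u(r)>0$. Write $R$ for the Ricci endomorphism of $g_r$, $S$ for its trace and $R^\circ$ for its trace-free part. We replace \eqref{SYS} by
\begin{equation}\label{SYS2}
\gamma'=2\gamma A,\qquad A'=\frac{c^2}{u^2}R^\circ,\qquad
u''=\frac{d}{d-1}\tr(A^2)\,u+\frac{c^2S}{(d-1)u}.
\end{equation}
This system is tangent to the manifold defined by $\gamma\in\mathcal M$ and $A\in E_\gamma$, because $R^\circ\in E_\gamma$ and $(\gamma A)'=2A^{T}\gamma A+\gamma A'$ is symmetric.

Let $N=h^{-1}\partial_r$, and let $L=\nabla N=(2h)^{-1}g_r^{-1}g_r'$ be the shape operator of the orbits. Its divergence with respect to $g_r$ is an invariant one-form $\omega_r$ on $G/H$. Such a form is zero if it vanishes on all invariant vector fields, since its metric dual is one of them.

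\begin{lemma}\label{MIX}
If $c>0$ and \eqref{SYS2} holds, then $\Ric(g)=\lambda g+T$, where $\lambda$ is constant and $T$ has only mixed components. If also $\omega_1=0$, then $T=0$.
\end{lemma}

\begin{proof}
For $X,Y$ tangent to an orbit, the Riccati, Gauss and Codazzi equations give (see \cite[Section 2]{EW})
\begin{align*}
\Ric(N,N)&=-h^{-1}\tr L'-\tr(L^2),\\
\Ric(X,Y)&=g_r\big((R-h^{-1}L'-(\tr L)L)X,Y\big),\\
\Ric(N,X)&=\omega_r(X).
\end{align*}
With $\sigma=-\ln u$, we have $hL=A+(\sigma'/d)I$ and $h'/h=\sigma'$. The first two formulas thus reduce to \eqref{RIC2}, with $\tr(A^2)$ and $A'$ in place of $|z'|^2$ and $z''$. The computation in Lemma~\ref{RED} now gives $\Ric(g)=\lambda(r)g+T$, where $T$ has only the mixed components $T(N,X)=\omega_r(X)$. By the contracted Bianchi identity, every vector field $Z$ on $M$ satisfies
\[
\dv(TZ)=\frac{d-1}{2}Z(\lambda)+\frac12\langle T,\mathcal L_Zg\rangle .
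\]

Take $Z=N$. Then $\mathcal L_Ng$ has no mixed components, so the last term vanishes. The field $TN$ is invariant and tangent to the orbits. Since $h$ depends only on $r$, its divergence may be computed within each orbit, where it is constant with integral zero. Hence $\lambda$ is constant.

Next take $Z=X$, an invariant vector field on $G/H$ extended independently of $r$. Again $\mathcal L_Xg$ has no mixed components, so $\dv(\omega_r(X)N)=0$. As the volume density of $g$ is $h/u$, this says that $\omega_r(X)/u$ is independent of $r$. Thus $\omega_1=0$ implies $T=0$.
\end{proof}

We also use the first variation of the Einstein--Hilbert action with its boundary term \cite{GH,BY}. Let $B$ be the second fundamental form of $\partial M$, that is, the covariant derivative of the outward unit normal, and set $\mathcal A(g)=\int_M\scal+2\int_{\partial M}\tr B$. For any variation $\dot g$ of the metric,
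\begin{equation}\label{VAR}
\dot{\mathcal A}=-\int_M\Big\langle\Ric-\frac{\scal}{2}g,\dot g\Big\rangle
-\int_{\partial M}\big\langle B-(\tr B)g|_{\partial M},\,\dot g|_{\partial M}\big\rangle ,
\end{equation}
where $|_{\partial M}$ denotes restriction to vectors tangent to the boundary.

\begin{proof}[Proof of Theorem~\ref{GEN}]
Write $\hat g_0=u_0^{-2/d}\gamma_0$. At $c=0$, the solution of \eqref{SYS2} starting from $\hat g_0$ with $A(0)=P$ has $\gamma=\gamma_0e^{2rP}$ and $u''=k^2u$, where $k^2=\frac{d}{d-1}\tr(P^2)$. The map $P\mapsto\gamma_0e^{2P}$ is a diffeomorphism $E_{\gamma_0}\to\mathcal M$, with inverse $\gamma\mapsto\frac12\log(\gamma_0^{-1}\gamma)$. As in Lemma~\ref{TOR}, the endpoint map is therefore a diffeomorphism $E_{\gamma_0}\times\mathbb R\to\mathcal M\times\mathbb R$, and $u(1)>0$ implies $u>0$.

Let $K$ be the identity component of $N_G(H)/H$. This compact group acts on $G/H$ by $G$-equivariant diffeomorphisms, and it contains the flow of every invariant vector field. Apply the argument of Section~4 to the boundary values $\hat g_0$ and $\varphi^*\hat g_1$, with $\varphi\in K$ as a parameter. Since $K$ is compact and implicit functions are locally unique, we obtain $c_0>0$ and solutions of \eqref{SYS2} with these boundary values that depend smoothly on $(\varphi,c)\in K\times(-c_0,c_0)$.

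For $c>0$, the volume of \eqref{MET2} is $\vol(G/H,Q)\,c\int_0^1u^{-2}dr$. At $c=0$ this expression vanishes and has positive $c$-derivative. By compactness and the implicit function theorem, for a sufficiently small $v>0$ there is a smooth positive function $c(\varphi)$ on $K$ such that the resulting metrics $g^\varphi$ all have volume $v$.

Choose $\varphi\in K$ maximising $\mathcal A(g^\varphi)$, and put $g=g^\varphi$. Let $X$ be an invariant vector field with flow $\varphi_t$, and apply \eqref{VAR} to $g^{\varphi\circ\varphi_t}$ at $t=0$. All these metrics have the form \eqref{MET2}, so $\dot g$ has no mixed components. By Lemma~\ref{MIX}, the interior term equals
\[
\frac{d-1}{2}\lambda\int_M\tr_g\dot g=(d-1)\lambda\,\frac{d}{dt}\Big|_{t=0}\vol(M,g^{\varphi\circ\varphi_t})=0 .
\]
The variation of the boundary metric is zero at $r=0$ and is $\mathcal L_Xg_1$ at $r=1$. Since $\tr B$ is constant on $G/H\times\{1\}$, integration by parts gives
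\[
0=\dot{\mathcal A}=-\int_{G/H}\big\langle B-(\tr B)g_1,\mathcal L_Xg_1\big\rangle=2\int_{G/H}\omega_1(X).
\]
The function $\omega_1(X)$ is constant, so it vanishes. Thus $\omega_1=0$, and $g$ is Einstein by Lemma~\ref{MIX}.

Finally, choose a smooth path $\psi_r$ in $K$ from the identity to $\varphi^{-1}$. The pullback of $g$ by the equivariant diffeomorphism $(x,r)\mapsto(\psi_r(x),r)$ is an invariant Einstein metric with boundary values $\hat g_0$ and $\hat g_1$.
\end{proof}

\end{document}
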